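\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\WRT}{WRT}
\newcommand{\SL}{\mathrm{SL}}
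\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Zhathat}{\widehat{\vphantom{\rule{5pt}{10pt}}\smash{\widehat{Z}}\,}\!}

\begin{document}
\title[The two-variable series of plumbed 3-manifolds]{Radial Limits and Quantum Modularity of the Two-Variable Series of Plumbed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liles and McSpirit proved that, for a Brieskorn sphere, the $(t,q)$-series of Akhmechet, Johnson, and Krushkal is a quantum modular form with finite limits at all roots of unity whenever $t$ is a root of unity. We show that this statement holds for a negative definite plumbed $3$-manifold exactly when the manifold is Seifert fibered over the sphere with at most three exceptional fibers. For every other such manifold some radial limits are infinite; the proof uses Gauss sums and Baker's theorem on logarithms. We also prove a replacement that holds for all negative definite plumbings and all spin$^c$ structures: quantum modularity of higher depth, at a level linear in the order of $t$, with an explicit quantum set. On that set the limits are rational functions of $t$, and these recover the Witten--Reshetikhin--Turaev invariants at $t=1$.
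\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Lawrence and Zagier \cite{LZ} found that the Witten--Reshetikhin--Turaev (WRT) invariants of the Poincar\'e homology sphere are the radial limits of one nearly modular $q$-series. That series became a founding example of Zagier's \emph{quantum modular forms} \cite{Zagier}. Gukov, Pei, Putrov, and Vafa \cite{GPPV} attached a similar series $\Zhat(q)$ to each negative definite plumbed $3$-manifold $Y$ with a spin$^c$ structure $\s$, and Murakami \cite{Mur1} proved that a suitable combination of these series tends to the WRT invariant. Using lattice cohomology, Akhmechet, Johnson, and Krushkal \cite{AJK} refined $\Zhat$ to an invariant $\Zhathat_{Y,\s}(t,q)$, which gives back $\Zhat$ at $t=1$.

Liles and McSpirit \cite{LM} studied this refinement for a Brieskorn sphere $\Sigma(b_1,b_2,b_3)$, with $t$ equal to a $j$th root of unity $\zeta$. They proved that the series has a radial limit at every root of unity, and that after normalization it is a quantum modular form of weight $1/2$ for $\Gamma(4pj^2)$, where $p=b_1b_2b_3$. Liles \cite{Liles} extended both statements to Seifert manifolds with three exceptional fibers, for the sum of the series over all spin$^c$ structures. She asked what happens for individual spin$^c$ structures and for other manifolds, and she left open even the star with four legs and the H-shaped graph.

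Here we treat all negative definite plumbed manifolds and all spin$^c$ structures. We leave aside $S^3$ and the lens spaces, whose series are finite sums. Let $\Gamma$ be a minimal plumbing tree for $Y$. It has $\lambda\geq3$ leaves and $r\geq 1$ \emph{nodes}, that is, vertices of degree at least $3$. For a node $v$, let $g_v$ be the order of its meridian in $H_1(Y;\Z)$. Write $\ee(x)=e^{2\pi \ii x}$ and $q^\alpha=\ee(\alpha\tau)$, and put
\[Z_\s(t;\tau):=q^{-\Delta}\,\Zhathat_{Y,\s}(t,q),\]
with $\Delta\in\Q$ as in Section \ref{sec:series}. For $x=h/k$ in lowest terms, we call $(t,x)$ \emph{resonant} if $t^{kg_v}=1$ for some node $v$. For an integral homology sphere this says that $t^k=1$.

\begin{theorem}\label{thm:limits}
Let $|t|=1$, $x\in\Q$, and $\tau=x+\ii\eta/2\pi$. Let $\eta\to0$ in a sector $|\arg\eta|\le\vartheta<\pi/2$.
\begin{enumerate}
\item The series $\Zhathat_{Y,\s}(t,q)$ has an asymptotic expansion in integral powers $\eta^m$ with $m\geq 1-\lfloor\lambda/2\rfloor$.
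\item There is a rational function $W_\s(\,\cdot\,;x)$ such that $\Zhathat_{Y,\s}(t,q)$ tends to the finite value $W_\s(t;x)$ whenever $(t,x)$ is not resonant.
\item Let $k\geq2$, and let $S_k(\s)$ be the Gauss sum \eqref{eq:Sk}. The rational function $\sum_\s S_k(\s)W_\s(t;1/k)$ is regular at $t=1$, and its value there is $4\ii\sin(\pi/k)\WRT_k(Y)$.
\end{enumerate}
\end{theorem}

Part (3) gives an exact meaning to the suggestion in \cite{LM} that the radial limits deform the WRT invariants. For a root of unity $\zeta$, let $\mathcal Q_\zeta$ be the set of $x\in\Q$ such that $(\zeta,x)$ is not resonant. This set is dense in $\R$ unless $\zeta^{g_v}=1$ for some node $v$, in which case it is empty. Quantum modular forms of higher depth are defined in Section \ref{sec:modular}.

\begin{theorem}\label{thm:modularity}
There is an integer $N=N(\Gamma)$ such that, for every $\s$ and every root of unity $\zeta$ of order $j$,
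\[Z_\s(\zeta;\tau)=\sum_{\substack{m,l\geq0\\ 2m+l\le\lambda-r-2}}\Big(q\frac{d}{dq}\Big)^m f_{m,l}(\tau),\]
where $f_{m,l}$ is a quantum modular form of weight $r/2+l$ and depth at most $r$ for $\Gamma_1(Nj)$, with quantum set $\mathcal Q_\zeta$. If $\lambda=3$, the quantum set may be taken to be $\Q$.

For a Brieskorn sphere one may take $N=4p$, and no matrix outside $\pm\Gamma_1(j)$ satisfies the transformation law of weight $1/2$ and depth one.
\end{theorem}

If every node has degree $3$, the sum has a single term, of weight $r/2$. For Brieskorn spheres the theorem enlarges $\Gamma(4pj^2)$ to $\Gamma_1(4pj)$, and it shows that the linear dependence on $j$ is optimal.

Our main result says that the restriction on the quantum set cannot be dropped for any manifold with $\lambda\geq4$.

\begin{theorem}\label{thm:converse}
The following are equivalent.
\begin{enumerate}
\item We have $\lambda=3$, so that $Y$ is a Seifert manifold with three exceptional fibers.
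\item For every $\s$ and every root of unity $\zeta$, the function $Z_\s(\zeta;\tau)$ is a quantum modular form of weight $1/2$ with quantum set $\Q$ for some congruence subgroup.
\item For every $\s$ and every root of unity $\zeta$, the series $\Zhathat_{Y,\s}(\zeta,q)$ has a finite radial limit at every root of unity.
\end{enumerate}
\end{theorem}

The theorem covers integral homology spheres, although for them $\Zhat$ has a finite limit at every $q=\ee(1/k)$ by \cite{Mur1}. In many cases we can also locate the infinite limits and find the exact rate of growth. Let $\s_0$ be the spin$^c$ structure represented by the vector $(2-\deg v)_v$.

\begin{theorem}\label{thm:growth}
Let $\lambda\geq4$, and suppose that $\lambda$ is even or $r=1$. For all but finitely many roots of unity $\zeta$ of order prime to $N$, the following holds. If $x\notin\mathcal Q_\zeta$ is a rational number with denominator prime to $N$, then
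\[Z_{\s_0}(\zeta;x+\ii\eta/2\pi)\sim C\eta^{1-\lfloor\lambda/2\rfloor}\qquad(\eta\searrow0)\]
with $C\neq0$. Thus, among the rationals with denominator prime to $N$, the radial limit exists exactly on $\mathcal Q_\zeta$.
\end{theorem}

Finally, if $t=\ee(z)$ transforms as an elliptic variable, there is a transformation law for all $t\in\C^\times$ and the full modular group. For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, put $\C_\gamma:=\{\tau\in\C: c\tau+d\notin(-\infty,0]\}$.

\begin{theorem}\label{thm:jacobi}
There is a finite vector $\mathbf Z(z,\tau)$ of holomorphic functions on $\C\times\HH$ with the following properties. Each $Z_\s(\ee(z);\tau)$ is a combination of its entries whose coefficients are finite linear combinations of monomials $t^\alpha q^\beta$ with $\alpha,\beta\in\Q$. For each $\gamma\in\SL_2(\Z)$ with $c\neq0$,
\[\mathbf Z\Big(\frac z{c\tau+d},\gamma\tau\Big)=\Omega_\gamma(z,\tau)\,\mathbf Z(z,\tau),\]
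where $\Omega_\gamma$ is block triangular and holomorphic on $\C\times\C_\gamma$. Each diagonal block is a Weil representation matrix times a factor $(c\tau+d)^\kappa\ee(mcz^2/(c\tau+d))$. For irrational $z\in\R$, the vector $\mathbf Z$ has a nontangential limit at every $x\in\Q$, and the limits satisfy the same identity when $cx+d>0$.
\end{theorem}

\begin{remark}
For fixed $\zeta$, the function $Z_\s(\zeta;\tau)$ is built from false theta functions of rank at most $r$. Modular properties of such functions were developed in \cite{BKM,BN,BKMN}, and for $\Zhat$ in \cite{BMM1,BMM2}. Murakami \cite{Mur2} proved quantum modularity for false theta functions of any rank and applied it to plumbed manifolds. We therefore do not claim the mere existence of a higher depth law at fixed $\zeta$ as new. What Theorem \ref{thm:modularity} adds is the group and the quantum set. We derive the law directly because we need it with an elliptic variable and with control of the terms of lower depth.

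We do not prove that the depth is exactly $r$. When $\lambda$ is odd and $r\geq2$, we prove divergence but do not determine its exact rate.
\end{remark}

Section \ref{sec:invariant} recalls the invariant, and Section \ref{sec:series} rewrites it as a sum over a lattice of rank $r$. Theorem \ref{thm:limits} is proved in Section \ref{sec:limits}. Section \ref{sec:resonant} establishes divergence and proves Theorem \ref{thm:growth}. Section \ref{sec:modular} derives the transformation law, and Section \ref{sec:proofs} completes the proofs of Theorems \ref{thm:modularity}, \ref{thm:converse}, and \ref{thm:jacobi}.

\section{The $\Zhathat$ Invariant}\label{sec:invariant}

\subsection{Negative Definite Plumbed $3$-Manifolds}
Let $\Gamma$ be a finite tree with vertex set $V$ and an integer weight at each vertex. Its plumbing matrix $M$ has the weights on the diagonal, the entry $1$ for each pair of adjacent vertices, and zeros elsewhere. We assume that $B:=-M$ is positive definite, and we let $Y$ be the boundary of the plumbing. Let $\delta\in\Z^V$ be the vector of degrees, and let $u=(1,\dots,1)$, in any dimension. Then $H_1(Y;\Z)=\Z^V/M\Z^V$, and the meridian of $v$ is the class of the basis vector $e_v$. A spin$^c$ structure is a coset $\s\subset\delta+2\Z^V$ of $2M\Z^V$.

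After blowing down, we may assume that $\Gamma$ is \emph{minimal}: every vertex of degree at most $2$ has weight at most $-2$. Let $\cN$ be the set of nodes. Since $\Gamma$ is a tree,
\begin{equation}\label{eq:degrees}
\sum_{v\in V}(2-\delta_v)=2,\qquad \sum_{v\in\cN}(\delta_v-2)=\lambda-2.
\end{equation}

\subsection{The Two-Variable Series}
Let $\widehat F_n(l)$ be the coefficient of $w^{-l}$ in the average of the expansions of $(w-w^{-1})^{2-n}$ at $0$ and at $\infty$. The nonzero values of $\widehat F_1$ and $\widehat F_2$ are $\widehat F_1(\pm1)=\mp1$ and $\widehat F_2(0)=1$. For $n\geq3$, the function $\widehat F_n$ is supported on $n+2\Z$, and
\[\widehat F_n(2x)=\sgn(x)\,p_n(x)\quad(x\in\tfrac n2+\Z),\qquad p_n(x):=\frac12\binom{x+\frac n2-2}{n-3}.\]
The polynomial $p_n$ has the degree and parity of $x^{n-3}$. It vanishes at the points of $\frac n2+\Z$ with $|x|<\frac n2-1$. The invariant of \cite[Theorems 6.3 and 7.6]{AJK}, written in the variables of \cite[Section 2]{Liles}, is
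\begin{equation}\label{eq:def}
\Zhathat_{Y,\s}(t,q)=q^{-\frac{3|V|+\tr M}{4}}\sum_{\ell\in\s}\ \prod_{v\in V}\widehat F_{\delta_v}(\ell_v)\ t^{\frac{u\cdot\ell}2}\,q^{\frac{\ell^TB^{-1}\ell}{4}}.
\end{equation}
The exponents of $t$ are integers.

\section{Series Analysis}\label{sec:series}

Each leaf $i$ is the end of a chain, called its \emph{leg}, which is attached to a node $v(i)$. Let $b_i$ be the determinant of $B$ restricted to this leg. Minimality gives $b_i\geq2$. Let $A$ be the $\cN\times\cN$ block of $B^{-1}$. On $U:=\Q^\cN$ define
\[Q(n):=n^TAn,\qquad\langle n,n'\rangle:=2n^TAn',\qquad L:=\Z^\cN\cap M\Z^V.\]
For $J\subseteq\cN$, let $U_J$ be the span of the $e_v$ with $v\in J$. Let $\pi_J$ be the orthogonal projection onto $U_J$, put $L_J:=L\cap U_J$, and let $L_J^*\subset U_J$ be the dual lattice. Set $\sg_J(n):=\prod_{v\in J}\sgn(n_v)$ on $U_J\otimes\R$, extended by zero, and $\sg:=\sg_\cN$.

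For a choice of signs $\varepsilon=(\varepsilon_i)$ at the leaves, define
\begin{gather*}
\sigma_\varepsilon:=\prod_i(-\varepsilon_i),\qquad\alpha_\varepsilon:=\sum_i\varepsilon_i\frac{b_i-1}{2b_i},\qquad\beta_\varepsilon:=\sum_i\frac{\varepsilon_i}{2b_i}e_{v(i)},\\
X_\varepsilon:=\beta_\varepsilon+\tfrac12\delta_\cN+\Z^\cN,\qquad P_\varepsilon(n):=\sigma_\varepsilon\prod_{v\in\cN}p_{\delta_v}(n_v-\beta_{\varepsilon,v}),
\end{gather*}
and put $f_\varepsilon(n):=\sg(n-\beta_\varepsilon)P_\varepsilon(n)$ for $n\in X_\varepsilon$. By \eqref{eq:degrees}, $P_\varepsilon$ has degree $\lambda-r-2$.

\begin{prop}\label{prop:series}
There are $\Delta\in\Q$ and partitions $X_\varepsilon=\bigsqcup_\s X_{\s,\varepsilon}$ such that
\begin{equation}\label{eq:reduced}
Z_\s(t;\tau)=\sum_\varepsilon\sum_{n\in X_{\s,\varepsilon}}f_\varepsilon(n)\,t^{u\cdot n+\alpha_\varepsilon}q^{Q(n)}.
\end{equation}
We have $Q(L)\subseteq\Z$, and each $X_{\s,\varepsilon}$ is empty or a coset of $L$ in $L^*$. For fixed $\s$, the exponents $Q(n)$ in \eqref{eq:reduced} lie in one class modulo $\Z$.
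\end{prop}

\begin{proof}
Let $R=V\setminus\cN$. Block inversion gives
\begin{equation}\label{eq:block}
\ell^TB^{-1}\ell=\ell_R^TB_{RR}^{-1}\ell_R+4Q(n),\qquad 2n:=\ell_\cN-B_{\cN R}B_{RR}^{-1}\ell_R.
\end{equation}
In a nonzero term of \eqref{eq:def}, $\ell_i=\varepsilon_i=\pm1$ at each leaf and $\ell$ vanishes at the vertices of degree $2$. Distinct leaves lie in distinct components of $R$, so the first summand in \eqref{eq:block} is the constant $\sum_i(B_{RR}^{-1})_{ii}$. The entry of $B_{RR}^{-1}$ joining the two ends of the $i$th leg is $1/b_i$. Hence $n=\ell_\cN/2+\beta_\varepsilon$ and $u\cdot\ell/2=u\cdot n+\alpha_\varepsilon$. This proves \eqref{eq:reduced}, with
\[4\Delta:=\sum_i(B_{RR}^{-1})_{ii}-3|V|-\tr M\]
and with $X_{\s,\varepsilon}$ defined by the condition $\ell\in\s$.

If $n'=Bw\in L$ with $w\in\Z^V$, then $Q(n')=w^TBw\in\Z$, and polarizing \eqref{eq:block} gives $\langle n,n'\rangle=\ell\cdot w\in\Z$. Finally, for any $w\in\Z^V$, replacing $\ell$ by $\ell+2Bw$ changes $\ell^TB^{-1}\ell/4$ by an integer.
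\end{proof}

We define $N$ to be the least common multiple of $4$, of $|\det M|$, and of the denominators of all values of $Q$ on the lattices $L_J^*$. Then $NL_J^*\subseteq L_J$. For a Brieskorn sphere, $L=\Z$ and $Q(n)=pn^2$, so $N=4p$.

The next lemma moves the sign changes of $f_\varepsilon$ to the coordinate hyperplanes.

\begin{lemma}\label{lem:walls}
If $\lambda\geq4$, there are constants $c_{\varepsilon,J}$, with $c_{\varepsilon,\cN}=1$, such that
\begin{equation}\label{eq:walls}
f_\varepsilon(n)=\sum_{J\subseteq\cN}c_{\varepsilon,J}\sg_J(n)P_\varepsilon(n)\qquad(n\in X_\varepsilon).
\end{equation}
If $\lambda=3$, the same holds for all but finitely many $n$.
\end{lemma}

\begin{proof}
If $\lambda=3$, then $r=1$ and the claim is clear. If $\lambda\geq4$, a node of degree $3$ has at most two legs, so each node $v$ has at most $2\delta_v-4$ legs. Hence $|\beta_{\varepsilon,v}|\le\delta_v/2-1$. If $P_\varepsilon(n)\neq0$, then $|n_v-\beta_{\varepsilon,v}|\geq\delta_v/2-1$, and therefore
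\[\sgn(n_v-\beta_{\varepsilon,v})=\sgn(n_v)-\sgn(\beta_{\varepsilon,v})\one_{n_v=0}.\]
Now take the product over $v$.
\end{proof}

Let $\mathcal T$ be the tree on $\cN$ in which two nodes are adjacent when the path joining them in $\Gamma$ meets no other node. From $A^{-1}=B_{\cN\cN}-B_{\cN R}B_{RR}^{-1}B_{R\cN}$ we see that, for $v\neq w$,
\begin{equation}\label{eq:tree}
(A^{-1})_{vw}<0\ \text{ if $vw$ is an edge of $\mathcal T$},\qquad (A^{-1})_{vw}=0\ \text{ otherwise}.
\end{equation}
Since $A^{-1}$ is positive definite and $\mathcal T$ is connected, all entries of $A$ are positive.

\section{Radial Limits at Roots of Unity}\label{sec:limits}

Call a function on $\R$ \emph{elementary} if it has finite support, or if it is supported on a progression $\nu+T\Z$ and equals $\sgn(n)n^d\omega^{(n-\nu)/T}$ there, with $|\omega|=1$. Call a function $C$ on $\R^\cN$ \emph{tame} if it is a finite linear combination of products of elementary functions of the coordinates. Then $\widehat C(y):=\sum_nC(n)e^{\ii n\cdot y}$ is a tempered distribution.

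We interpret $y_v^{-m}$ as the distribution $\frac12\big((y_v+\ii0)^{-m}+(y_v-\ii0)^{-m}\big)$, so that $y_v\cdot y_v^{-m}=y_v^{1-m}$. For an elementary function with $d=0$ and $0<\nu<T$, two geometric series give
\begin{equation}\label{eq:geometric}
\widehat C(y)=\frac{2e^{\ii\nu y}}{1-\omega e^{\ii Ty}}
\end{equation}
near $y=0$. For $\nu=0$ one subtracts $1$, and for $d>0$ one applies $(-\ii\partial_y)^d$. There is a pole at $0$, of order $d+1$, only if $\omega=1$. So for tame $C$, the distribution $\widehat C$ is a Laurent monomial times a holomorphic function near $0$. Let $\widehat C_l$ be the part of total degree $l$ in its Laurent expansion.

Let $G$ be the density of the centered Gaussian with covariance matrix $2A$. We write $\mathbb E[\,\cdot\,]$ for the pairing of a distribution with $G$. The following lemma is a form of the standard expansions used in \cite{LZ} and \cite[Section 3]{Mur1}.

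\begin{lemma}\label{lem:asymptotics}
Let $C$ be tame, and let $\phi(x)=\int\check\phi(y)e^{\ii x\cdot y}dy$ be a Schwartz function. As $s\searrow0$,
\[\sum_nC(n)\phi(sn)\sim\sum_ls^l\,(\widehat C_l,\check\phi),\]
uniformly for $\phi$ in bounded subsets of the Schwartz space. In particular, in each sector $|\arg\eta|\le\vartheta<\pi/2$,
\begin{equation}\label{eq:expansion}
\sum_nC(n)e^{-\eta Q(n)}\sim\sum_{m}\mathbb E[\widehat C_{2m}]\,\eta^m .
\end{equation}
\end{lemma}

\begin{proof}
The sum is the pairing of $\widehat C$ with $s^{-r}\check\phi(y/s)$. Multiplying $\widehat C$ by a cutoff that equals $1$ near $0$ changes this pairing by $O(s^K)$ for every $K$. We may thus replace $\widehat C$ by $y^{-\mathbf m}\psi(y)$, with $\mathbf m$ a multi-index and $\psi$ smooth of compact support. The pairing becomes $s^{-|\mathbf m|}(y^{-\mathbf m},\psi(sy)\check\phi(y))$. Taylor's formula in $s$, which holds in the Schwartz space, gives the first claim.

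For the second, write $\eta=s^2\omega$ with $|\omega|=1$, and take $\phi=e^{-\omega Q}$. The number $(\widehat C_l,\check\phi)$ is holomorphic in $\omega$ for $\operatorname{Re}\omega>0$. By homogeneity it equals $\omega^{l/2}\mathbb E[\widehat C_l]$ for $\omega>0$, and hence for all such $\omega$. It vanishes for odd $l$ because $G$ is even.
\end{proof}

\begin{prop}\label{prop:limits}
Let $J\subseteq\cN$, $\nu\in L_J^*$, $\beta\in U_J$, and $z\in\R$. Let $P$ be a polynomial, and put $t=\ee(z)$. At each $x\in\Q$, the series
\[\sum_{n\in\nu+L_J}\sg_J(n-\beta)P(n)\,\ee\big(z\,u\cdot n+\tau Q(n)\big)\]
has an expansion in integral powers $\eta^m$ with $2m\geq-|J|-\deg P$. If $(t,x)$ is not resonant, no negative powers occur, and the limit is $\ee(z\,u\cdot\nu)$ times the value at $t$ of a rational function that does not depend on $z$.
\end{prop}

\begin{proof}
Let $x=h/k$. For $v\in J$ we have $g_ve_v\in L_J$. So translation by $kg_ve_v$ multiplies $\ee(z\,u\cdot n+xQ(n))$ by $t^{kg_v}$ on $\nu+L_J$. Split the sum into cosets of $\bigoplus_{v\in J}kg_v\Z e_v$, and split $P$ into monomials. The coefficient function is then tame on $\R^J$, with $\omega=t^{kg_v}$ in the coordinate $v$, and \eqref{eq:expansion} applies. In the non-resonant case $\widehat C$ is holomorphic at $0$, and the limit is $\widehat C(0)$. This value has the stated form by \eqref{eq:geometric}.
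\end{proof}

\subsection{Proof of Theorem \ref{thm:limits}}
Parts (1) and (2) follow from Propositions \ref{prop:series} and \ref{prop:limits}, since $r+\deg P_\varepsilon=\lambda-2$.

For (3), write $\xi^y=\ee(y/k)$ and put, for any $\ell\in\s$,
\begin{equation}\label{eq:Sk}
S_k(\s):=|\det M|^{-1/2}\sum_{w\in\Z^V/M\Z^V}\ee(-kw^TM^{-1}w-w^TM^{-1}\ell).
\end{equation}
Reciprocity for Gauss sums \cite[Theorem 1]{DT} says that, for $\ell\in\s$,
\[S_k(\s)\,\xi^{\ell^TB^{-1}\ell/4}=\frac{\ee(|V|/8)}{(2k)^{|V|/2}}\sum_{\mu\in(\Z/2k\Z)^V}\xi^{\mu^TM\mu/4+\mu\cdot\ell/2}.\]
Insert this in \eqref{eq:def}, and apply Lemma \ref{lem:asymptotics} for each $\mu$. By the definition of $\widehat F_n$, and because $\sum_v(2-\delta_v)$ is even, we obtain
\begin{equation}\label{eq:statesum}
\sum_\s S_k(\s)W_\s(t;\tfrac1k)=c_k\sum_{\mu}\xi^{\frac{\mu^TM\mu}4}\prod_{v\in V}\big(t^{\frac12}\xi^{\frac{\mu_v}2}-t^{-\frac12}\xi^{-\frac{\mu_v}2}\big)^{2-\delta_v},
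\end{equation}
where $c_k=\ee(|V|/8)(2k)^{-|V|/2}\xi^{-(3|V|+\tr M)/4}$.

Sort the terms by the set $S=\{v:k\mid\mu_v\}$. The terms with $S=\emptyset$ are regular at $t=1$. Their sum there is $4\ii\sin(\pi/k)\WRT_k(Y)$, by the surgery formula \cite[(A.12)]{GPPV} in the form given in \cite[Section 2.2]{Mur1}, where $\WRT_k(S^3)=1$.

Now fix $S\neq\emptyset$ and the values $\mu_v\in\{0,k\}$ for $v\in S$. The remaining sum is a constant times
\[(t^{1/2}-t^{-1/2})^{\sum_{v\in S}(2-\delta_v)}\prod_T\Phi_T(t).\]
Here $T$ runs over the components of $\Gamma\setminus S$, and $\Phi_T$ is the sum over $\mu_T$, which is regular at $t=1$. Let $d_T\geq1$ be the number of edges from $T$ to $S$. Then $\sum_{v\in T}(2-\delta_v)=2-d_T$. The substitution $\mu_T\mapsto-\mu_T$ preserves $\xi^{\mu^TM\mu/4}$, and it shows that $\Phi_T(1)=(-1)^{d_T}\Phi_T(1)$. So $\Phi_T(1)=0$ when $d_T=1$. By \eqref{eq:degrees}, the order of vanishing at $t=1$ is at least
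\[2-\sum_T(2-d_T)+\#\{T:d_T=1\}\geq2 .\]
These terms therefore contribute $0$ at $t=1$. \hfill$\Box$

\section{Resonant Roots of Unity}\label{sec:resonant}

Throughout this section $\lambda\geq4$, and $[\eta^{-1}]$ denotes the coefficient of $\eta^{-1}$ in an asymptotic expansion. We prove divergence in two steps. First we find a nonzero pole in a reweighted series, in which the part $\alpha_\varepsilon$ of the exponent of $t$ is treated separately from the part $u\cdot n$. Then we show that this pole would vanish if all radial limits were finite.

\subsection{A Fourth Moment}
We use Baker's theorem in the following form \cite[Theorem 2.2]{Baker}: a linear combination of logarithms of algebraic numbers, with algebraic coefficients, is zero or transcendental. The pruning of trees in the next proof is modeled on \cite{Mur1}.

\begin{lemma}\label{lem:moment}
We have $\displaystyle[\eta^{-1}]\sum_\varepsilon\alpha_\varepsilon^4\sum_{n\in X_\varepsilon}f_\varepsilon(n)e^{-\eta Q(n)}\neq0$.
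\end{lemma}

\begin{proof}
By the definition of $\widehat F_n$ and \eqref{eq:degrees},
\[\sum_\varepsilon e^{\ii\theta\alpha_\varepsilon}\sum_{n\in X_\varepsilon}f_\varepsilon(n)e^{\ii n\cdot y}=-4\prod_{v\in\cN}\Big(\sin\frac{y_v}2\Big)^{2-\delta_v}\prod_i\sin\frac{y_{v(i)}+(b_i-1)\theta}{2b_i}.\]
By \eqref{eq:expansion}, we need the part of degree $4$ in $\theta$ and degree $-2$ in $y$. The lowest total degree on the right is $2$, so only the linear terms of the sines matter. The quantity in the lemma is therefore
\begin{equation}\label{eq:moment}
-\frac{24}{\prod_ib_i}\sum_{|I|=4}E_I\prod_{i\in I}(b_i-1),\qquad E_I:=\mathbb E\Big[\prod_{v\in\cN}y_v^{2-\deg_Iv}\Big].
\end{equation}
Here $I$ runs over the sets of four leaves, and $\deg_I$ is the degree in the tree obtained from $\mathcal T$ by attaching each $i\in I$ to $v(i)$.

Suppose that a node $w$ has $\deg_Iw=1$, and let $v$ be its neighbor. By \eqref{eq:tree}, the conditional mean of $y_w$ given the other variables is a positive rational multiple of $y_v$. Integrating out $y_w$ thus deletes $w$ from the tree, raises the exponent of $y_v$ by one, and produces a positive rational factor. The inverse covariance matrix of the remaining variables changes only in its $vv$ entry, so this step can be repeated. It ends at the subtree spanned by $I$. In that subtree all nodes have degree $2$, except for one node of degree $4$ or two nodes of degree $3$. So $E_I$ is a positive rational multiple of one of
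\[\mathbb E[y_v^{-2}]=-\frac1{2A_{vv}},\qquad\mathbb E[y_v^{-1}y_w^{-1}]=\frac{\arcsin\big(A_{vw}/\sqrt{A_{vv}A_{ww}}\big)}{2\sqrt{A_{vv}A_{ww}-A_{vw}^2}}.\]
The first formula is an integration by parts. For the second, $2\ii y^{-1}$ is the Fourier transform of $\sgn$. The expectation is therefore $-\frac14\int\sgn(x_v)\sgn(x_w)e^{-Q(x)}dx_vdx_w$, taken over the plane of $e_v$ and $e_w$, and polar coordinates for $Q$ evaluate it.

The first value is negative and rational. The second is positive, because $A_{vw}>0$, and it is an algebraic multiple of the logarithm of an algebraic number. If the sum in \eqref{eq:moment} has no term of the second kind, it is negative. Otherwise the terms of the second kind have a positive sum, which is transcendental by Baker's theorem, and the rational terms cannot cancel it.
\end{proof}

\subsection{Separating the Exponents}
Fix a multiple $N_1$ of $8N$ such that all $N_1X_\varepsilon$ lie in $\Z^\cN$, all $N_1\alpha_\varepsilon$ lie in $\Z$, and all principal submatrices $A_{JJ}$ are invertible matrices over $\Z[1/N_1]$. If the denominator of $y\in\Q$ is prime to $k$, let $\ee_k(y):=\ee(y'/k)$, where $y'\in\Z$ and $y'\equiv y\bmod k$.

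Cut $\R/\Z$ into the points of $N_1^{-1}\Z/\Z$ and the open arcs between them. The products of these pieces are the \emph{cells} of $\T^J:=(\R/\Z)^J$. Let $\mathcal A_J$ be the space of functions on $\T^J$ that are polynomial on each cell.

\begin{lemma}\label{lem:separation}
Let $\cP_{\alpha,d}\in\mathcal A_\cN$ be a finite family indexed by pairs $(\alpha,d)\in\Z[1/N_1]\times\Z$. Suppose that, for infinitely many primes $k\equiv1\bmod N_1$,
\begin{equation}\label{eq:hypothesis}
\sum_{\alpha,d}k^d\,\ee_k(m\alpha)\sum_{a\in(\Z/k\Z)^\cN}\ee_k\big(hQ(a)+m\,u\cdot a\big)\cP_{\alpha,d}(a/k)=0
\end{equation}
for all $h\in(\Z/k\Z)^\times$ and $m\in\Z/k\Z$. Then $\sum_d\cP_{\alpha,d}(0)=0$ for each $\alpha$.
\end{lemma}

\begin{proof}
\emph{Step 1: Fourier series.} Put $Q_J^*(\mu):=\frac14\mu^TA_{JJ}^{-1}\mu$. For $\cP\in\mathcal A_J$ with Fourier coefficients $\widehat\cP(\mu)$, let
\[\cP^\natural(\theta):=\lim_{\rho\searrow0}\sum_{\mu\in\Z^J}\widehat\cP(\mu)e^{-\rho Q_J^*(\mu)}\ee(\mu\cdot\theta).\]
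The sum is the convolution of $\cP$ with a Gaussian that concentrates at $0$. So $\cP^\natural(\theta)$ is an average of the polynomials attached to the open cells adjacent to $\theta$, with weights that depend only on the cell of $\theta$. Hence $\cP^\natural\in\mathcal A_J$, and $\cP^\natural=\cP$ on the open cells.

Regard $\T^J$ as a subtorus of $\T^\cN$, and extend functions on it by zero. For $\cP\in\mathcal A_\cN$ define, by descending induction on $J$,
\[\cP_J:=\Big(\big(\cP-\sum_{I\supsetneq J}\cP_I\big)\big|_{\T^J}\Big)^\natural .\]
Then $\cP_J^\natural=\cP_J$. A point of order prime to $N_1$ whose nonzero coordinates form the set $J$ lies in an open cell of $\T^J$. Therefore $\cP=\sum_J\cP_J$ at all points of order prime to $N_1$, including $0$.

We also use the discrete expansion
\[\cP_J(a/k)=\sum_{|\mu_v|<k/2}\widehat\cP_J^{(k)}(\mu)\,\ee_k(\mu\cdot a)\qquad(a\in(\Z/k\Z)^J).\]
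For fixed $\mu$, the coefficient $\widehat\cP_J^{(k)}(\mu)$ is a Riemann sum that tends to $\widehat\cP_J(\mu)$. Since $\cP_J$ is a linear combination of products of functions of bounded variation, partial summation gives
\begin{equation}\label{eq:BV}
\widehat\cP_J^{(k)}(\mu)\ll\prod_{v\in J}\frac1{1+|\mu_v|},\qquad\text{so that}\qquad\sum_\mu|\widehat\cP_J^{(k)}(\mu)|\ll\log^rk.
\end{equation}

\emph{Step 2: Gauss sums.} By quadratic reciprocity, each $\det A_{JJ}$ is a square modulo $k$. With $h\bar h\equiv1\bmod k$, this gives
\[\sum_{a\in(\Z/k\Z)^J}\ee_k\big(hQ(a)+(\mu+mu)\cdot a\big)=k^{|J|/2}\Big(\frac hk\Big)^{|J|}\ee_k\big(-\bar hR_{J,\mu}(m)\big),\]
where $R_{J,\mu}(m):=Q_J^*(\mu+mu)$ is a polynomial in $m$ of degree at most $2$. So \eqref{eq:hypothesis} reads
\begin{equation}\label{eq:graded}
\sum_{\kappa\in\frac12\Z}k^\kappa\Big(\frac hk\Big)^{2\kappa}\Sigma_\kappa(h,m)=0,
\end{equation}
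where
\[\Sigma_\kappa(h,m):=\sum_\alpha\sum_{d+|J|/2=\kappa}\ \sum_{|\mu_v|<k/2}\widehat\cP^{(k)}_{\alpha,d,J}(\mu)\,\ee_k\big(m\alpha-\bar hR_{J,\mu}(m)\big).\]
For a polynomial $R$, let $C_\kappa(\alpha,R)$ be the sum of $\widehat\cP_{\alpha,d,J}(\mu)$ over the finitely many $(d,J,\mu)$ with $d+|J|/2=\kappa$ and $R_{J,\mu}=R$. If we use $\cP_J=\cP_J^\natural$ in place of the discrete expansion, we get a second formula,
\begin{equation}\label{eq:second}
\Sigma_\kappa(h,m)=\lim_{\rho\searrow0}\sum_{\alpha,R}C_\kappa(\alpha,R)\,e^{-\rho R(0)}\,\ee_k\big(m\alpha-\bar hR(m)\big).
\end{equation}

\emph{Step 3: all $C_\kappa(\alpha,R)$ vanish.} Suppose not, and choose $C_\kappa(\alpha_0,R_0)\neq0$ with $\kappa$ as large as possible. By \eqref{eq:second}, $\Sigma_{\kappa'}$ vanishes identically for $\kappa'>\kappa$. Then \eqref{eq:BV} and \eqref{eq:graded} give $\Sigma_\kappa(h,m)\ll k^{-1/2}\log^rk$, uniformly in $h$ and $m$.

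If $\deg R\le2$, the average of $\ee_k(m\alpha-\bar hR(m))$ over $h$ and $m$ is $O(k^{-1/2})$, unless $\alpha\equiv0$ and $R\equiv0$ modulo $k$. Indeed, if $R$ has degree $2$ modulo $k$, the sum over $m$ is a Gauss sum. If it has smaller degree, and $\alpha$ or its linear coefficient is nonzero, the sum over $m$ vanishes for all but at most one $h$. If only the constant term is nonzero, the sum over $h$ is $-1$.

Multiply $\Sigma_\kappa$ by $\ee_k(-m\alpha_0+\bar hR_0(m))$ and average. For large $k$ the indices $\alpha$ are distinct modulo $k$, so
\[\sum_{d+|J|/2=\kappa}\ \sum_{\substack{|\mu_v|<k/2\\ R_{J,\mu}\equiv R_0\bmod k}}\widehat\cP^{(k)}_{\alpha_0,d,J}(\mu)\ll k^{-1/2}\log^rk.\]
The terms with $R_{J,\mu}=R_0$ have a sum that tends to $C_\kappa(\alpha_0,R_0)$. In any other term, some coefficient of $R_{J,\mu}$ has size $\gg k$, because denominators are bounded. Hence $|\mu_v|\gg\sqrt k$ for some $v$. Given $v$ and the other coordinates, the congruence $Q^*_J(\mu)\equiv R_0(0)$ allows at most two values of $\mu_v$ when $k$ is large. By \eqref{eq:BV}, these terms contribute $O(k^{-1/2}\log^{r-1}k)$. Letting $k\to\infty$ gives $C_\kappa(\alpha_0,R_0)=0$, a contradiction.

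It follows that
\[\sum_d\cP_{\alpha,d}(0)=\sum_{d,J}\cP^\natural_{\alpha,d,J}(0)=\lim_{\rho\searrow0}\sum_{\kappa,R}C_\kappa(\alpha,R)e^{-\rho R(0)}=0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:divergence}
Let $\lambda\geq4$. For every sufficiently large prime $k\equiv1\bmod N_1$, there are a spin$^c$ structure $\s$, a $k$th root of unity $\zeta$, and an integer $h$ prime to $k$ such that $|Z_\s(\zeta;h/k+\ii\eta/2\pi)|\to\infty$ as $\eta\searrow0$.
\end{prop}

\begin{proof}
Suppose that the conclusion fails for infinitely many such $k$. For these $k$, the expansions of Theorem \ref{thm:limits} at the points in question have no negative powers. Let $\zeta=\ee(m/k)$. For fixed $\s$, the exponents $Q(n)$ lie in one class modulo $\Z$, so $\ee(hQ(n)/k)$ is a constant multiple of $\ee_k(hQ(n))$. A linear combination over $\s$ therefore gives
\begin{equation}\label{eq:nopole}
[\eta^{-1}]\sum_\varepsilon\ee_k(m\alpha_\varepsilon)\sum_{n\in X_\varepsilon}\ee_k\big(hQ(n)+m\,u\cdot n\big)f_\varepsilon(n)e^{-\eta Q(n)}=0.
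\end{equation}

Extend $f_\varepsilon$ to $\R^\cN$ by \eqref{eq:walls}. Write it as $\sum_df_{\varepsilon,d}$, with $f_{\varepsilon,d}$ positively homogeneous of degree $d$. For $\theta\in\T^\cN$ put
\[\cP_{\alpha,d}(\theta):=\sum_{\varepsilon:\,\alpha_\varepsilon=\alpha}[\eta^{-1}]\sum_{x\in\theta+X_\varepsilon}f_{\varepsilon,d}(x)e^{-\eta Q(x)}.\]
The Laurent coefficients of \eqref{eq:geometric} are polynomials in $\nu$. So \eqref{eq:expansion} shows that $\cP_{\alpha,d}\in\mathcal A_\cN$.

Since $k\equiv1\bmod N_1$, each $n\in X_\varepsilon$ is uniquely $a+kn'$ with $a\in\{0,\dots,k-1\}^\cN$ and $n'\in X_\varepsilon$. The character in \eqref{eq:nopole} depends only on $a$. Writing $n=k(a/k+n')$ and using homogeneity, we see that the left side of \eqref{eq:nopole} is $k^{-2}$ times the left side of \eqref{eq:hypothesis}. Lemma \ref{lem:separation} now gives $\sum_{\alpha}\alpha^4\sum_d\cP_{\alpha,d}(0)=0$. This contradicts Lemma \ref{lem:moment}.
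\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
The leading coefficient is the product of a Gauss sum and an integral. We start with the integral.

\begin{lemma}\label{lem:integral}
If $\lambda$ is even, then $\int_{\R^\cN}\prod_v\sgn(x_v)x_v^{\delta_v-3}\,e^{-Q(x)}dx\neq0$.
\end{lemma}

\begin{proof}
Put $\phi_v(x)=\sgn(x)x^{\delta_v-3}$. The integral is a positive multiple of the mean of $\prod_v\phi_v(\mathsf X_v)$, where $\mathsf X$ is a centered Gaussian vector with covariance $\frac12A^{-1}$. Root $\mathcal T$ at an end vertex, so that each $v$ has at most $\delta_v-1$ children. By \eqref{eq:tree}, Cholesky elimination toward the root gives
\[\mathsf X_v=a_v\mathsf Y_v+\sum_{w\text{ child of }v}a'_w\mathsf Y_w,\]
with independent standard Gaussians $\mathsf Y_v$ and nonzero constants $a_v$ and $a'_w$.

Let $m_v(y)$ be the mean, given $\mathsf Y_v=y$, of the product of the $\phi_w(\mathsf X_w)$ over $v$ and its descendants. It has polynomial growth. We claim that $m_v$ is even or odd and has a constant strict sign on $(0,\infty)$. This is clear if $v$ has no children. In general,
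\[m_v(y)=(\phi_v*\psi_1*\dots*\psi_n)(a_vy),\]
where each $\psi_i$ is a rescaling of $m_w(x)e^{-x^2/2}$ for a child $w$. By induction, an even $\psi_i$ is $\pm K_i$, with $K_i$ even and positive away from $0$. An odd $\psi_i$ is $\pm K_i'$, where $K_i(x)=\int_{|x|}^\infty|\psi_i|$ is even, positive, and strictly decreasing in $|x|$. Let $o$ be the number of odd $\psi_i$, and let $K=K_1*\dots*K_n$. Then $m_v(y)=\pm(\phi_v^{(o)}*K)(a_vy)$, and there are three cases.

If $o\le\delta_v-3$, then $\phi_v^{(o)}$ is a positive multiple of $\sgn(x)x^{\delta_v-3-o}$. This function is even and positive away from $0$, or it is odd and nondecreasing. In both cases its convolution with $K$ is positive on $(0,\infty)$.

If $o=\delta_v-2$, the convolution is a positive multiple of $K$.

If $o=\delta_v-1$, the convolution is a positive multiple of $K'$, and every $\psi_i$ is odd. For $x>0$,
\[(K_1*K_2)'(x)=\int_0^\infty K_1'(y)\big(K_2(x-y)-K_2(x+y)\big)dy<0.\]
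Repeating this step gives $K'<0$ on $(0,\infty)$.

This proves the claim. At the root, $m_v$ has the parity of $\sum_{w\in\cN}\delta_w$, which is even by \eqref{eq:degrees}. So $m_v$ has constant sign, and its Gaussian mean is nonzero.
\end{proof}

Now let $x=h/k$ and $\zeta$ be as in the theorem. Each $g_v$ divides $N$, so resonance means that $\zeta=\ee(m/k)$ for some integer $m$. Up to a nonzero constant independent of $\varepsilon$ and $n$, the phase in \eqref{eq:reduced} is
\[\ee_k(m\alpha_\varepsilon)\,\ee_k\big(hQ(n)+m\,u\cdot n\big).\]
Because $k$ is prime to $N$, reduction modulo $k$ identifies each nonempty $X_{\s_0,\varepsilon}/kL$ with $L/kL$. So the mean of the second factor over $X_{\s_0,\varepsilon}$ does not depend on $\varepsilon$. This mean has absolute value $k^{-r/2}$, since $Q$ is nondegenerate on $L/kL$.

Suppose that $\lambda$ is even. Comparison with Riemann sums and Lemma \ref{lem:integral} show that the coefficient of $\eta^{1-\lambda/2}$ is a nonzero multiple of $\sum\sigma_\varepsilon\ee_k(m\alpha_\varepsilon)$. The sum is over the $\varepsilon$ with $X_{\s_0,\varepsilon}\neq\emptyset$.

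Suppose instead that $r=1$ and $\lambda$ is odd. By \eqref{eq:geometric} and \eqref{eq:expansion}, the sum over $n$ equals its mean phase per unit length times $\int\sgn(y)P_\varepsilon(y)e^{-\eta Q(y)}dy$, up to $O(1)$. Only the odd part of $P_\varepsilon$ contributes. Its leading term is a fixed nonzero multiple of $\sigma_\varepsilon\beta_\varepsilon y^{\lambda-4}$. So the coefficient of $\eta^{1-\lfloor\lambda/2\rfloor}$ is a nonzero multiple of $\sum\sigma_\varepsilon\beta_\varepsilon\ee_k(m\alpha_\varepsilon)$.

In both cases the sum is the value at $\omega=\ee_k(m/N)$ of a fixed Laurent polynomial, with exponents $N\alpha_\varepsilon$. The choice $\varepsilon=(1,\dots,1)$ occurs for $\s_0$, and it has $\beta_\varepsilon\neq0$. It is the only choice that maximizes $\alpha_\varepsilon$, because $b_i\geq2$. So the polynomial is nonzero. As $\zeta=\omega^N$, its roots exclude only finitely many $\zeta$. \hfill$\Box$

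\begin{remark}
For $\Sigma(2,3,5,7)$ the sum factors over the four legs, and it vanishes only if some $\zeta^{b_i-1}$ equals $1$. So with $\zeta=\ee(1/11)$, the series grows like $1/\eta$ as $q\to\ee(1/11)$.
\end{remark}

\section{Modular and Quantum Modular Forms}\label{sec:modular}

Powers are taken with the principal branch. If $c\neq0$, then $\C_\gamma$ and $\C_{-\gamma}$ both contain $\HH$, and together they cover $\C\setminus\{-d/c\}$. The next definition combines the depth of Bringmann, Kaszian, and Milas \cite{BKM} with the holomorphic continuation used by Garoufalidis and Zagier \cite{GZ}. Unlike \cite{BKM}, it allows derivatives among the terms of lower depth. These do not occur when all nodes have degree $3$.

\begin{definition}\label{def:qmf}
Let $\mathcal G\subseteq\SL_2(\Z)$ be a subgroup. Let $\mathcal Q$ be the set of finite points of a $\mathcal G$-stable subset of $\mathbb P^1(\Q)$. The forms of depth $0$ are the constants. A holomorphic function $f$ on $\HH$ is a \emph{quantum modular form} of weight $\kappa\in\frac12\Z$ and depth at most $n\geq1$ for $\mathcal G$, with quantum set $\mathcal Q$, if the following hold.
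\begin{enumerate}
\item At each $x\in\Q$, the function $f$ has a nontangential asymptotic expansion in $\C(\!(\tau-x)\!)$. It has no negative powers if $x\in\mathcal Q$.
\item For each $\gamma\in\mathcal G$ there is a root of unity $\chi(\gamma)$ as follows. If $c=0$, then $f(\gamma\tau)=\chi(\gamma)f(\tau)$. If $c\neq0$, then for each choice of sign
\[(c\tau+d)^{-\kappa}f(\gamma\tau)-(\pm1)^{2\kappa}\chi(\gamma)f(\tau)=\sum_ih_i(\tau)g_i(\tau).\]
The sum is finite, and each $h_i$ is holomorphic on $\C_{\pm\gamma}$. Each $g_i$ is a form of depth less than $n$ for the same $\mathcal G$ and $\mathcal Q$, or a derivative of some order of such a form.
\end{enumerate}
\end{definition}

In depth one, the values of $f$ on $\mathcal Q$ thus transform modularly up to a function that is real-analytic on $\R\setminus\{-d/c\}$. The identity also holds for the full expansions, so $f$ is a strong quantum modular form in the sense of \cite{Zagier}. The sign $(\pm1)^{2\kappa}$ amounts to continuing $(cx+d)^\kappa$ from the lower half-plane, as happens with the Eichler integrals of \cite{LZ,LM}.

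\subsection{Theta Functions}
Let $U'\subseteq U$ be a subspace, with orthogonal projection $\pi'$. Let $\mathcal S(U')$ be the span of the indicator functions $\one_{\nu+\Lambda}$, where $\nu\in U'$ and $\Lambda$ is a lattice of full rank in $U'$. For $\varphi\in\mathcal S(U')$ and $\bz\in U\otimes\C$, put
\begin{gather*}
\theta_\varphi(\bz,\tau):=\sum_{n\in U'}\varphi(n)\,\ee\big(Q(n)\tau+\langle n,\bz\rangle\big),\\
(f|\gamma)(\bz,\tau):=(c\tau+d)^{-\frac{\dim U'}2}\,\ee\Big(\frac{-cQ(\pi'\bz)}{c\tau+d}\Big)f\Big(\frac{\bz}{c\tau+d},\gamma\tau\Big).
\end{gather*}
We use the following classical facts; see \cite[Section 2]{Shimura} and \cite[Theorem 4.1]{Borcherds}. Each $\gamma\in\SL_2(\Z)$ defines an automorphism $\varphi\mapsto\varphi|\gamma$ of $\mathcal S(U')$ with $\theta_\varphi|\gamma=\theta_{\varphi|\gamma}$. It respects tensor products over orthogonal direct sums. If $Q(\Lambda)\subseteq\Z$, it preserves the span of the $\one_{\nu+\Lambda}$ with $\nu\in\Lambda^*$, and it acts there by the Weil representation. If moreover $NQ(\Lambda^*)\subseteq\Z$ and $4\mid N$, then
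\begin{equation}\label{eq:weil}
\one_{\nu+\Lambda}|\gamma=\chi_\Lambda(\gamma)\,\ee(bQ(\nu))\,\one_{\nu+\Lambda}\qquad(\gamma\in\Gamma_1(N)),
\end{equation}
with a root of unity $\chi_\Lambda(\gamma)$ that does not depend on $\nu$.

Suppose that $\varphi(n)=\varphi_0(n)\ee(\langle n,w\rangle)$ with $w\in U'$. Then $\theta_\varphi(\bz,\tau)=\theta_{\varphi_0}(\bz+w,\tau)$. Evaluating $\theta_{\varphi_0}|\gamma$ at $\bz+(c\tau+d)w$ and comparing coefficients gives
\begin{equation}\label{eq:twist}
(\varphi|\gamma)(n+cw)=\ee\big(cdQ(w)+d\langle n,w\rangle\big)\,(\varphi_0|\gamma)(n).
\end{equation}

For $I\subseteq\cN$ and $\varphi\in\mathcal S(U_I)$, define the false theta function
\[\Psi_\varphi(\bz,\tau):=\sum_{n\in U_I}\sg_I(n)\varphi(n)\,\ee\big(Q(n)\tau+\langle n,\bz\rangle\big).\]
A \emph{slice} of $\varphi$ along $J\subseteq I$ is a function $\varphi_y(n):=\varphi(n+y)$ on $U_J$, with $y\in U_I\cap U_J^\perp$. We can write
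\begin{equation}\label{eq:tensor}
\varphi=\sum_l\varphi'_l\otimes\varphi''_l\quad\text{on }U_J\oplus(U_I\cap U_J^\perp),
\end{equation}
a finite sum with the $\varphi''_l$ linearly independent. The $\varphi'_l$ then have the same span as the slices. It follows that $\gamma$ carries the span of the slices of $\varphi$ onto the span of the slices of $\varphi|\gamma$.

Let $\mathcal L_\gamma(\varphi)$ be the set of finite sums $\sum h\Psi_\psi$, where $h$ is holomorphic on $(U\otimes\C)\times\C_\gamma$ and $\psi$ is a slice of $\varphi$ along a proper subset of $I$.

\begin{prop}\label{prop:law}
If $\varphi\in\mathcal S(U_I)$ and $c\neq0$, then for each choice of sign
\[\Psi_\varphi|\gamma-(\pm1)^{|I|}\Psi_{\varphi|\gamma}\in\mathcal L_{\pm\gamma}(\varphi|\gamma).\]
\end{prop}

\subsection{Mordell Integrals}
The proof rests on a Gaussian integral of the kind used for partial theta functions by Creutzig and Milas \cite{CM}. We rotate its contour and expand it in products of series in $\ee(\tau)$ and $\ee(-1/\tau)$, as is done for state integrals in \cite{GZ,GW}.

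For the next lemma, $(e_i)_{i\in I}$ may be any basis of any subspace $U_I$ of $U$. Coordinates, the spaces $U_K$, and the projections $\pi_K$ refer to this basis, and complements are taken in $U_I$. If $\psi\in\mathcal S(U_K)$ is periodic under a lattice $\Lambda$, put
\[\widehat\psi(m):=\frac1{\vol\Lambda}\sum_{n\in U_K/\Lambda}\psi(n)\ee(\langle n,m\rangle)\quad(m\in\Lambda^*),\]
and $\widehat\psi(m):=0$ for other $m$. This does not depend on $\Lambda$. For $\varphi\in\mathcal S(U_I)$, $m\in U_K$, and $y\in U_K^\perp$, put
\[T_K(m,y):=(-\ii\tau)^{-|K|/2}\,\widehat{\varphi_y}(m)\,\ee\Big(-\frac{Q(m-\pi_K\bz)}\tau+Q(y)\tau+\langle y,\bz\rangle\Big).\]

\begin{lemma}\label{lem:mordell}
The function
\[H_\varphi(\bz,\tau):=\sum_{K\subseteq I}(-1)^{|K|}\sum_{\substack{m\in U_K\\ \langle m,e_i\rangle>0\ (i\in K)}}\ \sum_{\substack{y\in U_K^\perp\\ y_i>0\ (i\notin K)}}T_K(m,y)\]
extends holomorphically to all $\bz$ and all $\tau\in\C\setminus(-\infty,0]$.
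\end{lemma}

\begin{proof}
Rescaling the $e_i$ by positive factors does not change $H_\varphi$. By linearity, we may thus assume that $\varphi=\one_{\nu+\Lambda}$, with $\Lambda=\bigoplus\Z e_i$ and $0<\nu_i\le1$. Use the coordinates $x_i=\langle x,e_i\rangle$ on $U_I\otimes\C$, and put $g(x)=\ee(\langle\nu,x\rangle-Q(x-\pi_I\bz)/\tau)$. For $0<\vartheta<\pi/2$, consider
\[\frac{(-\ii\tau)^{-|I|/2}}{\vol\Lambda}\int_{(\frac12+e^{-\ii\vartheta}\R)^I}g(x)\prod_{i\in I}\frac{dx_i}{1-\ee(x_i)}.\]
This integral converges locally uniformly for $-2\vartheta<\arg\tau<\pi-2\vartheta$. By Cauchy's theorem it does not depend on $\vartheta$. So it defines a holomorphic function for $|\arg\tau|<\pi$. We show that this function is $H_\varphi$ when $\tau\in\HH$.

Fix such a $\tau$. For small $\vartheta$, the function $g$ has Gaussian decay on the product of the regions $|\operatorname{Im}x_i|\le1+|\operatorname{Re}x_i|\tan\vartheta$. We may therefore move each contour to a line just above $\R$. This crosses the poles at $1,2,\dots$, so in each variable
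\[\int_{\frac12+e^{-\ii\vartheta}\R}\frac{g(x)\,dx}{1-\ee(x)}=\sum_{l\geq0}\int_\R g(x)\ee(lx)\,dx-\sum_{m\geq1}g(m).\]
Let $K$ be the set of variables in which we take the second sum, and let $\Lambda_K=\Lambda\cap U_K$. Fixing positive integer values of the $x_i$ with $i\in K$ restricts $x$ to $m+U_K^\perp\otimes\R$, where $m\in\Lambda_K^*$ and $\langle m,e_i\rangle>0$ for $i\in K$. On this affine space, $\prod_{i\notin K}dx_i/\vol\Lambda$ is Euclidean measure divided by $\vol\Lambda_K$.

Put $n=\nu+\sum_{i\notin K}l_ie_i$ and $y=n-\pi_Kn$. Then $y$ runs once through the vectors with $\varphi_y\neq0$ and $y_i>0$ for $i\notin K$. We also have $\widehat{\varphi_y}(m)=\ee(\langle n,m\rangle)/\vol\Lambda_K$. The Gaussian integral over the affine space now gives $T_K(m,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:law}]
\emph{Step 1: a combinatorial identity.} Let $C_J$ be the open cone spanned by the $e_i$ with $i\in J$, and let $C_\emptyset=\{0\}$. For $m\in U_I$ and $K\subseteq I$, put
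\[D_K(m):=\sum_{J\subseteq K}(-1)^{|K\setminus J|}\,\one[\pi_Jm\in C_J]\prod_{i\in K\setminus J}\one[\langle m-\pi_Jm,e_i\rangle>0].\]
Then $D_K(m)=0$ for $K\neq\emptyset$. This is Langlands' combinatorial lemma (see \cite{GKM}), and we recall the proof. The point of $\overline{C_K}$ nearest to $m$ lies in exactly one face $C_J$. It lies in $C_J$ precisely when $\pi_Jm\in C_J$ and $\langle m-\pi_Jm,e_i\rangle\le0$ for $i\in K\setminus J$. Expanding $\one[\,\cdot\le0]=1-\one[\,\cdot>0]$ gives $\sum_{K'\subseteq K}D_{K'}(m)=1$ for every $K$, and the claim follows by induction.

\emph{Step 2: the matrix $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$.} For $\psi\in\mathcal S(U_J)$, put
\[\widetilde\Theta_\psi:=(-\ii\tau)^{-|J|/2}\sum_{m\in C_J}\widehat\psi(m)\,\ee\big(-Q(m-\pi_J\bz)/\tau\big).\]
Let $\widetilde\Psi_\psi$ be the same sum taken over all of $U_J$, with the weight $\sg_J(m)$. For each $J$, use \eqref{eq:tensor}, and give $U_J^\perp$ the basis $(e_i-\pi_Je_i)_{i\in I\setminus J}$. Then
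\begin{align*}
\sum_{J\subseteq I}\sum_l\widetilde\Theta_{\varphi'_l}H_{\varphi''_l}&=\sum_{K\subseteq I}\sum_{m\in U_K}\ \sum_{\substack{y\in U_K^\perp\\y_i>0\ (i\notin K)}}D_K(m)\,T_K(m,y)\\
&=\sum_{n\in C_I}\varphi(n)\,\ee\big(Q(n)\tau+\langle n,\bz\rangle\big).
\end{align*}
The first equality comes from multiplying out the definitions. The second is Step 1.

Replace each $e_i$ by $\pm e_i$, and sum these identities with the product of the signs as weight. The factor $\widetilde\Theta$ depends only on the signs in $J$, and the factor $H$ only on the others. We obtain
\[\Psi_\varphi=\widetilde\Psi_\varphi+\sum_{J\subsetneq I}\sum_lh_{J,l}\widetilde\Psi_{\varphi'_l},\]
where each $h_{J,l}$ is holomorphic for $\tau\in\C_S$ by Lemma \ref{lem:mordell}. A slice of a slice is a slice, so induction on $|I|$ gives $\widetilde\Psi_\varphi-\Psi_\varphi\in\mathcal L_S(\varphi)$. Poisson summation gives $\varphi=\ee(|I|/8)\widehat{\varphi|S}$, and hence $\Psi_\varphi|S=\widetilde\Psi_{\varphi|S}$. This proves the case $\gamma=S$ with the upper sign.

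\emph{Step 3: $c>0$.} For $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ we have $\Psi_\varphi|T^m=\Psi_{\varphi|T^m}$. Suppose that the statement with the upper sign holds for $\gamma_1$ and $\gamma_2$, for all $I$ and $\varphi$. Since $\gamma_2$ respects spans of slices, the statement then holds for $\gamma=\gamma_1\gamma_2$, provided that $\C_\gamma\subseteq\C_{\gamma_2}$ and $\gamma_2\C_\gamma\subseteq\C_{\gamma_1}$. The slash operators compose only up to a sign, but this sign is the same for $\Psi_\varphi$ and for $\varphi$. In particular, the statement holds for $ST^m$.

Given $\gamma$ with $c>0$, put $m=\lceil d/c\rceil$ and write $\gamma=\gamma_1ST^m$. The bottom row of $\gamma_1$ is $(c_1,d_1)=(mc-d,c)$, so $0\le c_1<c$. If $c_1=0$, then $\gamma_1$ is a power of $T$. For real $\tau>-d/c$ we have $\tau+m>0$ and
\[c_1\cdot ST^m\tau+d_1=\frac{c\tau+d}{\tau+m}>0.\]
So the two inclusions hold, and induction on $c$ applies.

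\emph{Step 4: the other cases.} The involution $f(\bz,\tau)\mapsto\overline{f(-\bar\bz,-\bar\tau)}$ sends $\theta_\varphi$ to $\theta_{\bar\varphi}$ and $\Psi_\varphi$ to $\Psi_{\bar\varphi}$. It exchanges the slash operators, and the cut planes, of $\gamma$ and $\begin{psmallmatrix}a&-b\\-c&d\end{psmallmatrix}$. This gives the upper sign for $c<0$.

Finally, $f|(-\gamma)(\bz,\tau)=\omega\,(f|\gamma)(-\bz,\tau)$ for a constant $\omega$, and so $(\varphi|(-\gamma))(n)=\omega\,(\varphi|\gamma)(-n)$. Since $\sg_I(-n)=(-1)^{|I|}\sg_I(n)$, the upper sign for $-\gamma$ is the lower sign for $\gamma$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

Let $u^*\in U$ be the vector with $\langle n,u^*\rangle=u\cdot n$ for all $n$. Since $L\subseteq\Z^\cN$, we have $\pi_Ju^*\in L_J^*$. For a polynomial $P$ on $U_J$, let $P(\partial)$ be the differential operator in $\bz\in U_J\otimes\C$ that multiplies $\ee(\langle n,\bz\rangle)$ by $P(n)$.

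\subsection{Proof of Theorem \ref{thm:modularity}}
Write $\zeta=\ee(z)$ with $z\in\frac1j\Z$. For $\nu\in L_J^*$, put $\varphi_{J,\nu}(n):=\one_{\nu+L_J}(n)\ee(z\,u\cdot n)$ and
\[\Phi_{J,\nu}[P](\tau):=\sum_{n\in U_J}\sg_J(n)\varphi_{J,\nu}(n)P(n)q^{Q(n)}=P(\partial)\Psi_{\varphi_{J,\nu}}\big|_{\bz=0}.\]
Every slice of $\varphi_{J,\nu}$ is a constant multiple of some $\varphi_{J',\nu'}$.

Let $\gamma\in\Gamma_1(Nj)$ and $w=z\pi_Ju^*$. Then $cw$ and $(d-1)w$ lie in $L_J$. So \eqref{eq:weil} and \eqref{eq:twist} give
\begin{equation}\label{eq:multiplier}
\varphi_{J,\nu}|\gamma=\chi_{L_J}(\gamma)\,\ee\big(bQ(\nu)-cdQ(w)\big)\,\varphi_{J,\nu}.
\end{equation}

Suppose that $P$ is homogeneous of degree $l$ and harmonic for $Q$ on $U_J$. We claim that $\Phi_{J,\nu}[P]$ is a quantum modular form of weight $|J|/2+l$ and depth at most $|J|$ for $\Gamma_1(Nj)$, with quantum set $\mathcal Q_\zeta$ and the multiplier in \eqref{eq:multiplier}. We use induction on $|J|$. For $J=\emptyset$ the function is constant.

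The set $\mathcal Q_\zeta$ is stable under $\Gamma_1(j)$, which preserves denominators modulo $j$ up to sign. Condition (1) of Definition \ref{def:qmf} follows from Proposition \ref{prop:limits}. For condition (2), the case $c=0$ is immediate. If $c\neq0$, apply $P(\partial)$ to Proposition \ref{prop:law} and set $\bz=0$. Since $P$ is harmonic, $P(\partial)$ applied to any multiple of $Q(\bz)$ vanishes at $\bz=0$. The exponential in the slash operator therefore drops out, and the first term becomes
\[(c\tau+d)^{-|J|/2-l}\,\Phi_{J,\nu}[P](\gamma\tau).\]
The error is a finite sum of terms $h\,\Phi_{J',\nu'}[P']$, with $J'\subsetneq J$ and $h$ holomorphic on $\C_{\pm\gamma}$. Every polynomial is a sum of products $Q^mP''$ with $P''$ homogeneous and harmonic, and
\begin{equation}\label{eq:derivative}
\Phi_{J',\nu'}[Q^mP'']=\Big(q\frac d{dq}\Big)^m\Phi_{J',\nu'}[P''].
\end{equation}
The claim now follows from the induction hypothesis.

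Write each nonempty $X_{\s,\varepsilon}$ as $\nu_\varepsilon+L$. By Proposition \ref{prop:series} and Lemma \ref{lem:walls},
\[Z_\s(\zeta;\tau)=\sum_\varepsilon\ee(z\alpha_\varepsilon)\,\Phi_{\cN,\nu_\varepsilon}[P_\varepsilon](\tau)+E(\tau).\]
Here $E$ is a linear combination of functions $\Phi_{J,\nu}[P]$ with $J\neq\cN$ and of finitely many powers of $q$. The numbers $Q(\nu_\varepsilon)$ and all exponents of $q$ in $E$ lie in one class modulo $\Z$. In particular, the multiplier \eqref{eq:multiplier} is the same for all $\nu_\varepsilon$.

Decompose each $P_\varepsilon$ as in \eqref{eq:derivative}, and collect the terms with given $m$ and harmonic degree $l$. This defines $f_{m,l}$ for $2m+l\le\lambda-r-2$. We add $E$ to $f_{0,0}$. This is allowed because $E$ satisfies condition (1), and because both $E(\tau)$ and $(c\tau+d)^{-r/2}E(\gamma\tau)$ have the shape of the right side of condition (2). If $\lambda=3$, there is only the term $f_{0,0}$, and the forms of lower depth are constants. Theorem \ref{thm:limits}(1) then shows that the quantum set may be taken to be $\Q$.

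Now let $Y$ be a Brieskorn sphere. Then $L=\Z$, $L^*=\frac1{2p}\Z$, and $u^*=\frac1{2p}$. Up to an entire function, $Z_\s(\zeta;\tau)$ equals $\Psi_\varphi(0,\tau)$, where
\[\varphi=\tfrac12\sum_\varepsilon\sigma_\varepsilon\ee(z\alpha_\varepsilon)\varphi_{\cN,\nu_\varepsilon}.\]
The eight cosets $\nu_\varepsilon+\Z$ are distinct, so $\varphi\neq0$. We also have $\varphi(n+1)=\zeta\varphi(n)$. The odd part of $\varphi$ is nonzero. Indeed, $\varphi$ is odd if $j\le2$, and if $j\geq3$ then $\varphi(n)$ and $\varphi(-n)$ have different eigenvalues under translation.

Suppose that $c\neq0$, that $\chi\neq0$, and that $(c\tau+d)^{-1/2}Z_\s(\zeta;\gamma\tau)-\chi Z_\s(\zeta;\tau)$ extends holomorphically to $\C_\gamma$. By Proposition \ref{prop:law}, so does $\Psi_\psi(0,\tau)$, where $\psi=\varphi|\gamma-\chi\varphi$. This function has a real period, so it is entire. Its Fourier coefficients $\psi(n)-\psi(-n)$ must then tend to zero. They are periodic in $n$, so they vanish. Hence $\varphi|\gamma$ and $\chi\varphi$ have the same nonzero odd part.

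By \eqref{eq:twist}, the function $\varphi|\gamma$ is supported on $L^*+cz/2p$, and translation by $1$ multiplies it by $\zeta^d$. Comparing supports gives $j\mid c$, and comparing eigenvalues gives $\zeta^d=\zeta^{\pm1}$. So $\gamma\in\pm\Gamma_1(j)$. Matrices with $c=0$ lie in this group as well. \hfill$\Box$

\begin{remark}
The operator $(t\,\partial/\partial t)^m$ multiplies $P_\varepsilon$ by $(u\cdot n+\alpha_\varepsilon)^m$. So the decomposition in Theorem \ref{thm:modularity}, with quantum set $\mathcal Q_\zeta$, holds for all derivatives in $t$, with the bound $\lambda-r-2$ raised by $m$. The first derivative for Brieskorn spheres is treated in \cite[Theorem 1.3]{LM}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:converse}}
Theorem \ref{thm:modularity} shows that (1) implies (2). Condition (1) of Definition \ref{def:qmf} shows that (2) implies (3). Proposition \ref{prop:divergence} shows that (3) fails when $\lambda\geq4$. \hfill$\Box$

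\subsection{Proof of Theorem \ref{thm:jacobi}}
Let the entries of $\mathbf Z$ be the series
\[\sum_{n\in\nu+L_J}\sg_J(n)P(n)\,\ee\big(z\,u\cdot n+\tau Q(n)\big).\]
Here $J\subseteq\cN$, $\nu\in L_J^*/L_J$, and $P$ is a monomial on $U_J$ of degree at most $\lambda-r-2$. The entry for $J=\emptyset$ is $1$. The first assertion follows from Proposition \ref{prop:series} and Lemma \ref{lem:walls}.

Take Proposition \ref{prop:law} for $\varphi=\one_{\nu+L_J}$ with the upper sign, and move the automorphy factor to the right side. The slices of $\varphi|\gamma$ along $J'$ are combinations of the $\one_{\nu'+L_{J'}}$ with $\nu'\in L_{J'}^*$. Apply $P(\partial)$ and set $\bz=z\pi_Ju^*$. By the Leibniz rule, the transformed entry is a combination of entries of $\mathbf Z$ with coefficients holomorphic on $\C\times\C_\gamma$. The entries with the same $J$ and $P$ occur through the Weil representation of $L_J$, with the factor
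\[(c\tau+d)^{|J|/2+\deg P}\,\ee\Big(\frac{cz^2Q(\pi_Ju^*)}{c\tau+d}\Big).\]
Every other entry that occurs has a smaller set $J$, or the same $J$ and a monomial of smaller degree. This gives $\Omega_\gamma$.

If $z\in\R$ is irrational, no pair $(\ee(z),x)$ is resonant, so the limits exist by Proposition \ref{prop:limits}. Let $cx+d>0$, and let $\tau\to x$ nontangentially. Write $\gamma\tau=\gamma x+\ii s^2\omega/2\pi$ with $s>0$ and $|\omega|=1$. Then $z/(c\tau+d)=z'+O(s^2)$, where $z'=z/(cx+d)$ is irrational. So each transformed entry is a sum $\sum_nC(n)\phi(sn)$, where $C$ is the non-resonant coefficient function at $(z',\gamma x)$ and
\[\phi(y)=\exp\big(-\omega Q(y)+O(s)\,u\cdot y\big).\]
These functions $\phi$ form a bounded set in the Schwartz space, and $\phi(0)=1$. By Lemma \ref{lem:asymptotics}, the sum tends to $\widehat C(0)$, which is the limit of the entry at $(z',\gamma x)$. The identity therefore passes to the limit. \hfill$\Box$

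\end{document}
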